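\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Exact law of the frequency spectrum of a splitting tree with neutral Poissonian mutations, and the range of its law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a splitting tree whose individuals mutate at rate $\theta$, each mutation creating a new type, and we study the numbers $A(k,t)$ of types carried by $k$ of the $N_t$ individuals alive at time $t$. Champagnat and Henry obtained a recursion for the joint factorial moments of this frequency spectrum. We give a closed formula, valid for all parameters, which yields both these moments and the full joint law of the spectrum. In a supercritical tree with Malthusian parameter $\alpha$, the ratio $A(k,t)/N_t$ is known to converge to a constant $c_k$ for fixed $k$. For non-decreasing $K$, we prove that $A(k,t)\sim c_kN_t$ almost surely and uniformly in $k\le K(t)$ if and only if $e^{\alpha t}c_{K(t)}/\log(1+K(t))\to\infty$. We also show that $A(k,t)$ is Poisson with mean $c_kN_t$ up to an error $\mathcal O(1/k)$ in total variation, uniformly in $t$, and we obtain the central limit theorem for every mutation rate.
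\end{abstract}

\noindent{\it MSC subject classifications:} Primary 60J80; secondary 92D10, 60J85, 60F15, 60F05.

\medskip
\noindent\textit{Key words and phrases.} splitting tree -- coalescent point process -- frequency spectrum -- infinite alleles model -- sampling formula -- Lagrange inversion -- Poisson approximation.

\section{Introduction}

This work concerns a population whose members have i.i.d.\ lifetimes and give birth, one child at a time, at a constant rate. Its genealogy is called a splitting tree \cite{GK,L10}. Types are inherited at birth, and each individual mutates at rate $\theta$ to a type never seen before. The population at time $t$ is thus divided into families, and the frequency spectrum $(A(k,t))_{k\ge1}$ counts the families of each size. For the Kingman coalescent, the law of the spectrum is Ewens' sampling formula \cite{Ew}. For the total progeny of a Galton--Watson process, the allelic partition was described by Bertoin \cite{Ber}. Our first purpose is to compute this law for the living population of a splitting tree.

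For this model, Champagnat and Lambert \cite{CL1}, following \cite{L09}, computed the expected spectrum and proved, in the supercritical case, that $A(k,t)/N_t$ converges almost surely to a constant $c_k$, where $N_t$ is the population size. In \cite{CL2} they studied the largest and the oldest families. Champagnat and Henry \cite{CH} expressed each joint factorial moment in terms of lower order moments, taken jointly with the size of the ancestral family, and deduced a new proof of the law of large numbers. Henry \cite{H} used their recursion to prove central limit theorems for fixed $k$ when $\theta$ exceeds the Malthusian parameter $\alpha$. Central limit theorems for general branching processes counted by a fixed characteristic can be found in \cite{IKM}. To our knowledge, the joint law of the spectrum was not known, nor was the range of sizes on which the law of large numbers holds. A question similar to the latter was studied in \cite{BL} for the degrees of the preferential attachment tree.

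We replace the recursion of \cite{CH} by a single explicit integral which depends on a parameter $y\in[0,1]$. The value $y=1$ gives all the joint factorial moments, and $y=0$ gives the probability of every allelic partition. The proof uses a backward equation in the age of the tree, a device applied to first moments in \cite{L09,CL1}, together with a simple case of Good's multivariate Lagrange inversion \cite{Good}. We then describe $A(k,t)$ when $k$ is allowed to depend on $t$.

Section \ref{sec:model} recalls the model and the known results that we use, and Section \ref{sec:main} contains our statements. Section \ref{sec:exp} establishes an exponential inequality which is uniform in $k$ and $t$. The moment formulas are proved in Section \ref{sec:mom} and applied to fluctuations in Section \ref{sec:fluct}. In Section \ref{sec:as} we prove that, for non-decreasing $K$,
\[
\max_{k\le K(t)}\left|\frac{A(k,t)}{c_kN_t}-1\right|\to0\ \text{ a.s.\ on survival}
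\quad\Longleftrightarrow\quad
\frac{e^{\alpha t}c_{K(t)}}{\log(1+K(t))}\to\infty .
\]

\section{Splitting trees and their coalescent point process}
\label{sec:model}

The population starts from one ancestor. Lifetimes are distributed as a variable $V$ with values in $(0,\infty]$, the birth rate is $b>0$ and the mutation rate is $\theta>0$. The family carrying the initial type is called \emph{clonal} and has size $Z_0(t)$. We write $A(k,t)$ for the number of other families of size $k$. The \emph{age} of such a family is the time elapsed since the mutation that founded it. We set $\PP_t=\PP(\cdot\mid N_t>0)$, and $\PP_\infty$ is $\PP$ conditioned on non-extinction.

Let $\alpha\ge0$ be the largest root of $\psi(x)=x-b\,\EE[1-e^{-xV}]$, and let $W$ be the scale function, whose Laplace transform is $1/\psi$. Lambert \cite{L10} proved that under $\PP_t$ the genealogy of the living individuals is a \emph{coalescent point process} (CPP). This means the following. Take i.i.d.\ copies $H_1,H_2,\dots$ of a variable $H$ with $\PP(H>a)=1/W(a)$, and let $N_t$ be the first $i$ with $H_i>t$. The individuals, or leaves, are $0,\dots,N_t-1$. Leaf $i$ is the tip of a branch of length $H_i$, with $H_0=t$, and the leaves $i<j$ coalesce at depth $\max(H_{i+1},\dots,H_j)$. Here \emph{depth} $a$ stands for time $t-a$. In particular $N_t$ is geometric with mean $W(t)$. Given the tree, mutations form a Poisson process of rate $\theta$ on its branches. Moreover \cite[Section 2.1]{CL1},
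\begin{equation}\label{eq:beta}
W(a)=\exp\int_0^a\beta(r)\,dr,\qquad\text{where}\quad\beta(r)=b\,\PP(N_r>0)\in[\alpha,b].
\end{equation}
Any locally bounded $\beta\ge0$ on an interval $[0,T)$ defines in the same way a scale function $W$ and a CPP at each time $t<T$. We then speak of a \emph{general CPP}, and we keep the same notation.

Let $L_a$ be the number of lineages at depth $a$. Cutting the sequence $(H_i)$ at its terms larger than $a$ gives the following branching property, for any general CPP.

\begin{prop}[{\cite[Proposition 5.1]{CH}}]\label{prop:branch}
Under $\PP_t$, $L_a$ is geometric with mean $W(t)/W(a)$. Given the part of the tree older than $a$, the $L_a$ subtrees rooted at depth $a$ are independent with law $\PP_a$.
\end{prop}

Since $\PP_t(L_a=1)=\exp(-\int_a^t\beta)$, the CPP read from the root to the leaves is a pure birth process, in which each lineage splits at rate $\beta(a)$ at depth $a$. Differential equations involving $\beta$ are understood almost everywhere.

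Set $W_\theta(a)=1+\int_0^ae^{-\theta r}W'(r)\,dr$ for $a\ge0$, and $W_\theta(a)=0$ for $a<0$. Define
\[
q(a)=1-\frac1{W_\theta(a)},\qquad p_k(w)=\frac1{w^2}\Big(1-\frac1w\Big)^{k-1},\qquad \mu_k(a)=\theta e^{-\theta a}p_k(W_\theta(a)),
\]
and $c_k(t)=\int_0^t\mu_k$, $c_k=\int_0^\infty\mu_k$. The sequence $(c_k)$ is non-increasing. By \cite{CL1},
\begin{equation}\label{eq:first}
\theta\,\PP_a(Z_0(a)=k)=W(a)\mu_k(a),\qquad \EE_tA(k,t)=W(t)c_k(t),
\end{equation}
and the families of age at most $a\le t$ contribute $W(t)c_k(a)$ to the last expectation.

If a mutation is regarded as a death, each family is itself a splitting tree, with scale function $W_\theta$. Hence \cite{L10,CL1}, if an individual remains in a family for a further time $x$, the number $Z(a)$ of its descendants (itself included) in this family $a$ units of time later satisfies
\begin{equation}\label{eq:root}
\PP(Z(a)>j)=\Big(1-\frac{W_\theta(a-x)}{W_\theta(a)}\Big)q(a)^j,\qquad j\ge0 .
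\end{equation}

\begin{lem}[\cite{CL1,CL2,CH}]\label{lem:known}
Assume $\alpha>0$. Then $\psi'(\alpha)e^{-\alpha t}W(t)\to1$ exponentially fast. Moreover, $\PP_\infty$-a.s., $N_t/W(t)$ converges to an exponential variable $\mathcal E$ of mean one, and $A(k,t)/N_t\to c_k$ for each fixed $k$.
\end{lem}

The letter $C$ denotes positive constants which do not depend on $k$ or on time, and $f\asymp g$ means $g/C\le f\le Cg$. When $\alpha>0$ we have $W(a)\asymp W'(a)\asymp e^{\alpha a}$, so that $W_\theta'(a)\asymp e^{(\alpha-\theta)a}$. We end this section with the order of $c_k$; related estimates appear in \cite{CL2}.

\begin{lem}\label{lem:ck}
Assume $\alpha>0$, and set $\varrho=1-\psi(\theta)/\theta$ when $\theta>\alpha$. Then
\[
c_k\asymp\begin{cases}k^{-(2\alpha-\theta)/(\alpha-\theta)}&\text{if }\theta<\alpha,\\
k^{-3/4}\exp\big(-2\sqrt{\psi'(\alpha)k}\,\big)&\text{if }\theta=\alpha,\\
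k^{-\theta/(\theta-\alpha)}\varrho^{k}&\text{if }\theta>\alpha.\end{cases}
\]
In particular $c_k\le Cc_{k+1}$ and $\sum_{j\ge k}c_j\le Ckc_k$. For each fixed $R$, the ratio $q(R)^k/c_k$ tends to $0$ exponentially fast in $k$.
\end{lem}

\begin{proof}
Changing variables to $w=W_\theta(a)$, then to $u=q(a)$, gives
\[
c_k\asymp\int_1^{W_\theta(\infty)}e^{-\alpha a}p_k(w)\,dw=\int_0^{q(\infty)}e^{-\alpha a}u^{k-1}\,du .
\]
If $\theta<\alpha$, then $e^{-\alpha a}\asymp(1-u)^{\alpha/(\alpha-\theta)}$. If $\theta>\alpha$, then $W_\theta(\infty)=\theta/\psi(\theta)$ and $e^{-\alpha a}\asymp(\varrho-u)^{\alpha/(\theta-\alpha)}$. Both cases lead to a Beta integral.

If $\theta=\alpha$, an integration by parts and Lemma \ref{lem:known} give $\alpha a=\psi'(\alpha)w+\mathcal O(1)$. We have $p_k(w)\le Cw^{-2}e^{-k/w}$, and the two sides have the same order when $w\asymp\sqrt k$ and $k$ is large. Laplace's method applies, on a window of width $k^{1/4}$ around $\sqrt{k/\psi'(\alpha)}$. The last assertion holds because $q(R)<q(\infty)$.
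\end{proof}

\section{Statement of main results}
\label{sec:main}

Let $n\ge0$, let $\kk=(k_1,\dots,k_n)$ be positive integers, and put $|\kk|=\sum_i k_i$. We denote by $A_\kk(t)$ the number of $n$-tuples of distinct non-clonal families with respective sizes $k_1,\dots,k_n$. If the integer $j$ occurs $n_j$ times in $\kk$, then
\[
A_\kk(t)=\prod_{j\ge1}n_j!\binom{A(j,t)}{n_j}.
\]
For $y\in[0,1]$, $\mathbf a=(a_1,\dots,a_n)\in(0,t)^n$ and $\xi\in\mathbb R^n$ close to $0$, define on $[0,t]$
\begin{equation}\label{eq:v}
v(s)=y+(1-y)W(s)-\sum_{i=1}^n\xi_i\big(W(s)-W(a_i)\big)_+,
\end{equation}
\begin{equation}\label{eq:omega}
\omega(s)=\int_0^s\frac{e^{-\theta r}W'(r)}{v(r)^2}\,dr,\qquad
\varphi_k(s)=\frac{e^{-\theta s}}{v(s)}\,\frac{\omega(s)^{k-1}}{(1+y\,\omega(s))^{k+1}} .
\end{equation}
We write $\mathsf D$ for the derivative $\partial^n/\partial\xi_1\cdots\partial\xi_n$ evaluated at $\xi=0$, and we agree that $0^0=1$.

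\begin{thm}\label{thm:formula}
For every splitting tree, and more generally for every general CPP, all $y\in[0,1]$ and all $\ell\ge1$,
\begin{align}
\EE_t\Big[A_\kk(t)\,y^{N_t-|\kk|}\Big]
&=\theta^n\int_{(0,t)^n}\mathsf D\bigg[\frac{y+\sum_i\xi_iW(a_i)}{v(t)}\prod_{i=1}^n\varphi_{k_i}(a_i)\bigg]d\mathbf a,\label{eq:F1}\\
\EE_t\Big[A_\kk(t)\,\ind_{Z_0(t)=\ell}\;y^{N_t-|\kk|-\ell}\Big]
&=\theta^n\int_{(0,t)^n}\mathsf D\bigg[\frac{W(t)}{v(t)}\,\varphi_\ell(t)\prod_{i=1}^n\varphi_{k_i}(a_i)\bigg]d\mathbf a.\label{eq:F2}
\end{align}
Restricting the integrals to a Borel set amounts to counting only the tuples whose vector of ages lies in that set.
\end{thm}

When $y=0$, the chosen families must exhaust the population. The two extreme values of $y$ therefore give the following.

\begin{cor}\label{cor:law}
Let $(n_j)_{j\ge1}$ be non-negative integers with finite sum, and let $\kk$ contain each $j$ exactly $n_j$ times. Denote by $J_0(y)$ and $J_\ell(y)$ the right-hand sides of \eqref{eq:F1} and \eqref{eq:F2}. Then, for all $\ell\ge0$,
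\[
\EE_t\prod_{j\ge1}\binom{A(j,t)}{n_j}=\frac{J_0(1)}{\prod_jn_j!},
\qquad
\PP_t\big(Z_0(t)=\ell,\ A(j,t)=n_j\ \forall j\ge1\big)=\frac{J_\ell(0)}{\prod_jn_j!}.
\]
\end{cor}

The first identity solves the recursions of \cite[Theorems 3.1 and 3.2]{CH}. The second is the counterpart of Ewens' formula for splitting trees.

The remaining results concern the supercritical case $\alpha>0$, with any $\theta>0$ and any lifetime distribution. The first one gives the exact range of the law of large numbers.

\begin{thm}\label{thm:lln}
Let $K:\mathbb R_+\to\{1,2,\dots\}$ be non-decreasing. If
\begin{equation}\label{eq:cond}
\lim_{t\to\infty}\frac{e^{\alpha t}c_{K(t)}}{\log(1+K(t))}=\infty,
\end{equation}
then
\[
\lim_{t\to\infty}\ \max_{k\le K(t)}\left|\frac{A(k,t)}{c_kN_t}-1\right|=0,\qquad\PP_\infty\text{-a.s.}
\]
If \eqref{eq:cond} fails, then $\PP_\infty$-a.s.\ the single ratio $A(K(t),t)/(c_{K(t)}N_t)$ does not converge to $1$.
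\end{thm}

By Lemma \ref{lem:known}, $N_t$ may be replaced here by $e^{\alpha t}\mathcal E/\psi'(\alpha)$. By Lemma \ref{lem:ck}, condition \eqref{eq:cond} reads
\[
\begin{array}{ll}
K(t)=o\big((e^{\alpha t}/t)^{(\alpha-\theta)/(2\alpha-\theta)}\big)&\text{if }\theta<\alpha,\\[3pt]
\alpha t-\frac32\log t-\log\log t-2\sqrt{\psi'(\alpha)K(t)}\to\infty&\text{if }\theta=\alpha,\\[3pt]
\alpha t-\frac{\theta}{\theta-\alpha}\log t-\log\log t-K(t)\log(1/\varrho)\to\infty\quad&\text{if }\theta>\alpha.
\end{array}
\]
The next two theorems describe the fluctuations. We write $\dtv$ for the total variation distance and $\Poi(\lambda)$ for the Poisson law of mean $\lambda$.

\begin{thm}\label{thm:poisson}
There is a constant $C$, depending only on $\theta/\alpha$, such that for all $k\ge1$,
\[
\sup_{t>0}\ \EE_t\Big[\dtv\big(\PP_t(A(k,t)\in\cdot\mid N_t),\,\Poi(c_kN_t)\big)\Big]\le\frac Ck .
\]
When $\theta<\alpha$, the left-hand side is of exact order $1/k$ as $k\to\infty$.
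\end{thm}

In particular, let $k=k(t)\to\infty$ at any speed. If $W(t)c_k\to\infty$, then $(A(k,t)-c_kN_t)/\sqrt{c_kN_t}$ is asymptotically standard normal. If $W(t)c_k\to\lambda<\infty$, then $A(k,t)$ converges in law to the mixture $\Poi(\lambda\mathcal E)$.

\begin{thm}\label{thm:clt}
Under $\PP_\infty$, in the sense of finite dimensional distributions,
\[
\bigg(\mathcal E,\Big(\frac{A(k,t)-c_kN_t}{\sqrt{N_t}}\Big)_{k\ge1}\bigg)\xrightarrow[t\to\infty]{(d)}(\mathcal E,\mathcal G),
\]
where $\mathcal G$ is a centred Gaussian sequence, independent of $\mathcal E$, with covariance matrix $M$ given by \eqref{eq:M}.
\end{thm}

For $\theta>\alpha$, Henry \cite{H} proved that $e^{-\alpha t/2}(A(k,t)-c_kN_t)$ converges to an exponential mixture of Gaussian laws, and asked whether the mixing variable is $\mathcal E$. Theorem \ref{thm:clt} removes the restriction on $\theta$ and answers this question for the centring $c_kN_t$. We do not treat the other centring considered in \cite{H}, by $c_ke^{\alpha t}\mathcal E/\psi'(\alpha)$.

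\section{An exponential inequality for the frequency spectrum}
\label{sec:exp}

In this section $\alpha>0$. For $f:\{1,2,\dots\}\to[-1,1]$, extended by $f(0)=0$, we set
\[
X_t(f)=\sum_{k\ge1}f(k)\big(A(k,t)-c_kN_t\big),\qquad\|f\|^2=\sum_{k\ge1}f(k)^2c_k .
\]

\begin{thm}\label{thm:exp}
There are $u_0>0$ and $C$, depending only on $\theta/\alpha$, such that for all such $f$, all $t>0$ and all $|u|\le u_0$,
\[
\EE_t\exp\big(uX_t(f)-Cu^2\|f\|^2N_t\big)\le4 .
\]
\end{thm}

The square root in the supermartingale below plays the same role as in the decoupling inequality of de la Pe\~na \cite{dlP}.

\begin{proof}
Choose $u_0\le1/2$ with $\theta(e^{2u_0}-1)\le\alpha/4$, and put $F=e^{2uf}$.

{\bf Step 1: A supermartingale.} As the depth decreases, the number of lineages of a given type is a linear birth and death process with rates $\beta(a)$ and $\theta$. Let $\Psi_a(j)$ be the expectation of $F$ at the final value of this process, started from $j$ at depth $a$. Then $\Psi_0=F$, $\Psi_a(0)=1$ and
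\[
\partial_a\Psi_a(j)=j\beta(a)\big(\Psi_a(j+1)-\Psi_a(j)\big)+j\theta\big(\Psi_a(j-1)-\Psi_a(j)\big).
\]
Set $\gamma(a)=\theta(\Psi_a(1)-1)$, so that $|\gamma|\le\alpha/4$, and
\[
\rho(a)=\EE\Big[\exp\int_a^H\gamma\ \Big|\ H>a\Big].
\]
The hazard rate of $H$ is $\beta\ge\alpha$. Hence $4/5\le\rho\le4/3$ and $\rho'=\beta(\rho-1)-\gamma\rho$.

Let $j_1,j_2,\dots$ be the numbers of lineages of the various types at depth $a$, the initial type included, and define
\[
\Pi_a=\rho(a)^{-L_a/2}\prod_i\Psi_a(j_i)^{1/2},\qquad r_{i,\pm}=\Big(\frac{\Psi_a(j_i\pm1)}{\Psi_a(j_i)}\Big)^{1/2}.
\]
A split in the $i$th type multiplies $\Pi_a$ by $r_{i,+}\rho(a)^{-1/2}$, and a mutation multiplies it by $r_{i,-}\Psi_a(1)^{1/2}$. As $a$ decreases, the drift of $\Pi_a$ is therefore
\[
\Pi_a\sum_ij_i\bigg\{\frac{\rho'}{2\rho}+\beta\Big(\frac{r_{i,+}}{\sqrt\rho}-\frac{r_{i,+}^2+1}2\Big)+\theta\Big(r_{i,-}\sqrt{\Psi_a(1)}-\frac{r_{i,-}^2+1}2\Big)\bigg\}.
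\]
Since $rx\le(r^2+x^2)/2$, each brace is at most $\frac12\big(\rho'/\rho+\beta(1/\rho-1)+\gamma\big)=0$. So $(\Pi_{t-s})_{s\le t}$ is a non-negative local supermartingale, and $\EE_t\Pi_0\le\Pi_t\le(5e/4)^{1/2}$. Removing the factor $e^{uf(Z_0(t))}\ge e^{-1/2}$ from $\Pi_0$, we get
\begin{equation}\label{eq:super}
\EE_t\exp\Big(u\sum_kf(k)A(k,t)-\tfrac12N_t\log\rho(0)\Big)\le4 .
\end{equation}

{\bf Step 2: Estimate of $\rho(0)$.} We have
\[
\rho(0)-1=\int_0^\infty\frac{\gamma(r)e^{\int_0^r\gamma}}{W(r)}\,dr
=\int_0^\infty\frac\gamma W+\iint_{s<r}\frac{\gamma(s)\gamma(r)e^{\int_s^r\gamma}}{W(r)}\,ds\,dr .
\]
As $W(r)\ge W(s)e^{\alpha(r-s)}$, we have $e^{\int_s^r\gamma}/W(r)\le e^{-\alpha(r-s)/4}/\sqrt{W(s)W(r)}$. By Young's convolution inequality, the double integral is at most $(4/\alpha)\int_0^\infty\gamma^2/W$. By \eqref{eq:first} and Jensen's inequality,
\[
\int_0^\infty\frac\gamma W=\sum_k(F(k)-1)c_k,\qquad\int_0^\infty\frac{\gamma^2}W\le\theta\sum_k(F(k)-1)^2c_k .
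\]
Hence $\frac12\log\rho(0)\le u\sum_kf(k)c_k+Cu^2\|f\|^2$, and \eqref{eq:super} gives the result.
\end{proof}

\section{Proofs of the moment formulas}
\label{sec:mom}

Throughout this section we work with a general CPP.

\subsection{An inversion lemma}

The next lemma is the triangular, multilinear case of Good's formula \cite{Good}.

\begin{lem}\label{lem:good}
Let $\Phi,\phi_1,\dots,\phi_n$ be smooth functions of $\xi$ near $0\in\mathbb R^n$, where $\phi_i$ depends only on $\xi_1,\dots,\xi_{i-1}$. Define $\xi(\varepsilon)$ by $\xi_i=\varepsilon_i\phi_i(\xi)$, $1\le i\le n$. Then
\[
\frac{\partial^n}{\partial\varepsilon_1\cdots\partial\varepsilon_n}\Phi(\xi(\varepsilon))\Big|_{\varepsilon=0}=\mathsf D\Big[\Phi\prod_{i=1}^n\phi_i\Big].
\]
\end{lem}

\begin{proof}
Only $\xi_n$ depends on $\varepsilon_n$. So the derivative in $\varepsilon_n$ at $0$ is $\phi_n\,\partial_{\xi_n}\Phi|_{\xi_n=0}$, a function of $\xi_1,\dots,\xi_{n-1}$. Apply the induction hypothesis to this function, and note that no $\phi_i$ depends on $\xi_n$.
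\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

{\bf Step 1: Marked trees.} Fix distinct depths $a_1,\dots,a_n$ in $(0,t)$. After relabelling the pairs $(a_i,k_i)$, we may assume $a_1<\dots<a_n$. A \emph{marking} of a CPP at time $s\le t$ is a set of points of the tree, each lying at one of the depths $a_i\le s$. We put an additional mutation at each marked point. The marking is \emph{admissible} if, for each $i$, every marked point at depth $a_i$ then founds a family of exactly $k_i$ leaves. The weight of an admissible marking is the product of the following factors:
\begin{itemize}
\item $\varepsilon_i$ for each marked point at depth $a_i$;
\item $z$ for each leaf which is still clonal;
\item $y$ for each non-clonal leaf outside the marked families.
\end{itemize}
Let $G_s(z)$ be the $\PP_s$-expectation of the total weight of the admissible markings. For $|z|\le1$, the absolute values of the weights add up to at most $(1+\max_i|\varepsilon_i|)^{nN_s}$, and $N_s$ is geometric. So, for small real $\varepsilon$, $G_s(z)$ is an absolutely convergent power series in $(\varepsilon,z)$, bounded uniformly in $s\le t$.

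The multivariate Mecke formula \cite[Theorem 4.4]{LP} states that the expectation of a sum over $n$-tuples of distinct points of a Poisson process is obtained by adding $n$ points to the process and integrating them against its intensity. Applied to the mutations, conditionally on the tree, it gives
\begin{equation}\label{eq:mecke}
\EE_t\Big[A_\kk(t)\,z^{Z_0(t)}y^{N_t-|\kk|-Z_0(t)}\Big]=\theta^n\int_{(0,t)^n}\frac{\partial^nG_t(z)}{\partial\varepsilon_1\cdots\partial\varepsilon_n}\Big|_{\varepsilon=0}\,d\mathbf a,
\end{equation}
and the same identity holds with restricted ages.

{\bf Step 2: The backward equation.} We have $G_0(z)=z$. Condition on the first event along the root lineage. A split creates two independent subtrees, whose weights multiply. A mutation changes the factor $z$ into $y$. Hence, between consecutive depths $a_i$,
\begin{equation}\label{eq:riccati}
\partial_sG_s(z)=\beta(s)\big(G_s(z)^2-G_s(z)\big)+\theta\big(G_s(y)-G_s(z)\big).
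\end{equation}
At $s=a_i$ the root itself can be marked, provided it has $k_i$ clonal leaves. Writing $[z^k]$ for the coefficient of $z^k$, we obtain
\begin{equation}\label{eq:jump}
G_{a_i}(z)=G_{a_i-}(z)+\varepsilon_i\,[z^{k_i}]G_{a_i-}.
\end{equation}

{\bf Step 3: Solution of the equation.} Put $h(s)=G_s(y)$. For the moment, \emph{define}
\[
v(s)=\exp\int_0^s\beta(1-h),\qquad m(s)=\frac{e^{-\theta s}W(s)}{v(s)^2},
\]
and define $\omega$ and $\varphi_k$ from this $v$ by \eqref{eq:omega}. Then $m'=(\beta(2h-1)-\theta)m$ and $\omega'=\beta m$.

The jump in \eqref{eq:jump} does not depend on $z$, so $\Delta=G_s(z)-h(s)$ is continuous in $s$. By \eqref{eq:riccati} it solves $\Delta'=\beta\Delta^2+(m'/m)\Delta$ with $\Delta(0)=z-y$. For $-1<z\le y$, uniqueness for this equation gives
\[
G_s(z)=h(s)+\frac{m(s)(z-y)}{1-\omega(s)(z-y)} .
\]
Identifying the coefficients, we find for $k\ge1$
\begin{equation}\label{eq:coef}
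[z^k]G_s=\frac{m(s)\,\omega(s)^{k-1}}{(1+y\,\omega(s))^{k+1}}=\frac{W(s)}{v(s)}\,\varphi_k(s).
\end{equation}
Now set $\xi_i=\varepsilon_i\varphi_{k_i}(a_i)$. Between the $a_i$ we have $h'=\beta h(h-1)$, so $hv$ is constant. By \eqref{eq:jump} and \eqref{eq:coef}, $hv$ jumps by $\xi_iW(a_i)$ at $a_i$. Therefore
\begin{equation}\label{eq:hv}
h(s)v(s)=y+\sum_{i:\,a_i\le s}\xi_iW(a_i).
\end{equation}
Finally $(v/W)'=-\beta hv/W=hv\,(1/W)'$. Integrating this with \eqref{eq:hv} shows that $v$ is the function \eqref{eq:v}.

{\bf Step 4: Conclusion.} By \eqref{eq:v} and \eqref{eq:omega}, $\varphi_{k_i}(a_i)$ is a smooth function of $\xi_1,\dots,\xi_{i-1}$ only. So Lemma \ref{lem:good} applies with $\phi_i=\varphi_{k_i}(a_i)$. Taking $z=y$ in \eqref{eq:mecke} and $\Phi=h(t)$, as given by \eqref{eq:hv}, yields \eqref{eq:F1}. Taking the coefficient of $z^\ell$ and using \eqref{eq:coef} yields \eqref{eq:F2}.\qed

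\subsection{Application to the covariances}

The cases $n=0$ of \eqref{eq:F2} and $n=1$ of \eqref{eq:F1} recover formulas of \cite{CL1}, and in particular \eqref{eq:first} for a general CPP. To write the moments of order two, let
\[
\nu_k(a)=\theta e^{-\theta a}p_k'(W_\theta(a)),\qquad\Gamma(a,r)=\int_a^r\big(W(s)-W(a)\big)W_\theta'(s)\,ds,
\]
\[
\chi_k(a)=(k-2)\mu_k(a)-(k+1)\mu_{k+1}(a)+2\Gamma(0,a)\nu_k(a),
\]
\[
Q_{k\ell}(t)=2\iint_{0<a<r<t}\mu_k(a)\big(\Gamma(a,r)\nu_\ell(r)-W(a)\mu_\ell(r)\big)\,da\,dr .
\]

\begin{prop}\label{prop:two}
For all $k,\ell\ge1$,
\begin{align}
\theta\,\EE_t\big[N_t\ind_{Z_0(t)=k}\big]&=W(t)\big(2W(t)\mu_k(t)+\chi_k(t)\big),\label{eq:NZ}\\
\theta\,\EE_t\big[A(k,t)\ind_{Z_0(t)=\ell}\big]&=2W(t)\int_0^t\mu_k(a)\big((W(t)-W(a))\mu_\ell(t)+\Gamma(a,t)\nu_\ell(t)\big)da,\label{eq:AZ}\\
\EE_t\big[N_tA(k,t)\big]&=2W(t)^2c_k(t)+W(t)\int_0^t\chi_k,\label{eq:NA}\\
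\EE_t\big[A(k,t)A(\ell,t)\big]&=2W(t)^2c_k(t)c_\ell(t)+W(t)\big(\ind_{k=\ell}\,c_k(t)+Q_{k\ell}(t)+Q_{\ell k}(t)\big).\label{eq:AA}
\end{align}
\end{prop}

\begin{proof}
At $y=1$ and $\xi=0$ we have $v=1$, $1+\omega=W_\theta$ and $\theta\varphi_k=\mu_k$. At the same point,
\[
\partial_yv(s)=1-W(s),\quad\partial_y\omega(s)=2\Gamma(0,s),\quad\partial_{\xi_i}v(s)=W(a_i)-W(s),\quad\partial_{\xi_i}\omega(s)=2\Gamma(a_i,s),
\]
the last two for $s\ge a_i$. It follows that
\[
\theta\,\partial_y(v\varphi_k)(s)=2\Gamma(0,s)\nu_k(s)-(k+1)\mu_{k+1}(s),\qquad\theta\,\partial_{\xi_i}(v\varphi_k)(s)=2\Gamma(a_i,s)\nu_k(s).
\]
Differentiating \eqref{eq:F2} in $y$ for $n=0$ gives \eqref{eq:NZ}, and \eqref{eq:F2} for $n=1$, $y=1$ is \eqref{eq:AZ}.

In \eqref{eq:F1}, suppose that $a_n$ is the largest age. Then $\xi_n$ occurs only in the first factor, whose derivative at $\xi_n=0$ is $W(t)v(a_n)/v(t)^2$. So the integrand is the mixed derivative in $\xi_1,\dots,\xi_{n-1}$ of
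\[
\frac{W(t)}{v(t)^2}\,(v\varphi_{k_n})(a_n)\prod_{i<n}\varphi_{k_i}(a_i).
\]
For $n=1$, differentiation in $y$ gives \eqref{eq:NA}. For $n=2$ and $y=1$, the two orderings of the ages give \eqref{eq:AA}.
\end{proof}

\begin{lem}\label{lem:est}
Suppose that $\beta\ge\alpha>0$ on $[0,T)$, where $T\le\infty$, and write $c_k=\int_0^T\mu_k$. Then
\[
c_k\le\frac2{k^2},\qquad W(t)\big(c_k-c_k(t)\big)\le\int_0^TW\mu_k\le\frac\theta{\alpha k},\qquad\int_0^T\Gamma(0,r)|\nu_k(r)|\,dr\le\frac{5\theta}{\alpha k}.
\]
\end{lem}

\begin{proof}
Since $\sum_kkp_k=1$, we have $\sum_kkc_k\le1$, and the first bound follows by monotonicity. Next, $e^{-\theta r}W(r)\le W_\theta'(r)/\alpha$ and $\int_1^\infty p_k=1/k$, which gives the second. Since $\Gamma(0,r)\le W(r)(W_\theta(r)-1)$, the last integral is at most $(\theta/\alpha)\int_1^\infty(w-1)|p_k'(w)|\,dw$. The function $p_k$ increases up to $w_*=(k+1)/2$ and then decreases. An integration by parts bounds the integral in $w$ by $2w_*p_k(w_*)+1/k\le5/k$.
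\end{proof}

Consider now a supercritical splitting tree. Expand the product below using \eqref{eq:NA}, \eqref{eq:AA} and $\EE_tN_t^2=2W(t)^2-W(t)$. The terms in $W(t)^2$ add up to $2W(t)^2(c_k-c_k(t))(c_\ell-c_\ell(t))$, which is bounded by Lemma \ref{lem:est}. By the same lemma and $\Gamma(a,r)\le\Gamma(0,r)$, the remaining integrals converge absolutely. Hence
\[
\lim_{t\to\infty}W(t)^{-1}\,\EE_t\big[(A(k,t)-c_kN_t)(A(\ell,t)-c_\ell N_t)\big]=M_{k\ell},
\]
where
\begin{equation}\label{eq:M}
M_{k\ell}=\ind_{k=\ell}\,c_k-c_kc_\ell+Q_{k\ell}(\infty)+Q_{\ell k}(\infty)-c_k\int_0^\infty\chi_\ell-c_\ell\int_0^\infty\chi_k .
\end{equation}

\section{Fluctuations of the frequency spectrum}
\label{sec:fluct}

From now on the tree is supercritical.

\subsection{Proof of Theorem \ref{thm:poisson}}

We use the size-bias form of the Stein--Chen method \cite[Theorem 4.13]{Ross}. If $X$ is a non-negative integer valued variable of mean $\lambda>0$, and $X^*$ is defined on the same space with $\PP(X^*=j)=j\PP(X=j)/\lambda$, then
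\begin{equation}\label{eq:stein}
\dtv\big(\PP(X\in\cdot),\Poi(\lambda)\big)\le\EE|X+1-X^*| .
\end{equation}
Local couplings of a similar kind were used for fringe subtrees in \cite{HJ}. In Steps 1 to 3, constants depend only on $\theta/\alpha$.

{\bf Step 1: A stationary tree.} Given $N_t$, the branches $H_1,\dots,H_{N_t-1}$ are i.i.d.\ with the law of $H$ given $H\le t$. This law has hazard rate $\beta(a)/(1-W(a)/W(t))\ge\alpha$ on $[0,t)$. It defines a general CPP, to which Section \ref{sec:mom} applies, and whose quantities we mark with a tilde.

Take i.i.d.\ branches $(\tilde H_i)_{i\in\mathbb Z}$ with this law, each carrying Poissonian mutations. The leaves which descend from a mutation at depth $a$ on branch $i$ form the \emph{interval} $\{i,\dots,i+D-1\}$, where $D=\min\{d\ge1:\tilde H_{i+d}>a\}$. We speak of a \emph{$k$-mutation} if exactly $k$ of them carry its type. The expected number of $k$-mutations on one branch is $\tilde c_k$. We need three further expectations.

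By stationarity, the expected number $\kappa$ of $k$-mutations whose interval contains a given leaf equals the expected sum of $D$ over the $k$-mutations of one branch. By \eqref{eq:NZ} and Lemma \ref{lem:est},
\begin{equation}\label{eq:kappa}
\kappa=\int_0^t\frac{\theta\,\tilde\EE_a[N_a\ind_{Z_0(a)=k}]}{\tilde W(a)}\,da\le\frac Ck .
\end{equation}
Next, consider pairs $(x,x')$ of distinct $k$-mutations with $x$ on branch $0$. By \eqref{eq:AZ} and Lemma \ref{lem:est}, the expected number of pairs in which $x'$ descends from $x$ is
\begin{equation}\label{eq:nested}
\int_0^t\frac{\theta\,\tilde\EE_a[A(k,a)\ind_{Z_0(a)=k}]}{\tilde W(a)}\,da\le\frac{C\tilde c_k}k .
\end{equation}
The expected number of pairs in which $x'$ lies on branch $D$, just after the interval of $x$, is at most
\begin{equation}\label{eq:adjacent}
\tilde c_k\int_0^t\theta\,\tilde\PP_r(Z_0(r)=k)\,dr\le\frac{C\tilde c_k}k .
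\end{equation}
By stationarity, these two expectations are unchanged if $x'$, instead of $x$, is required to lie on branch $0$.

{\bf Step 2: The coupling.} Let $S_n$ be the number of $k$-mutations on branches $1,\dots,n$. For $n\ge1$, Mecke's formula shows that a size-biased version $S_n^*$ is obtained as follows. Independently of the tree, choose $i$ uniformly in $\{1,\dots,n\}$, a depth $a$ with density $\tilde\mu_k/\tilde c_k$, and a CPP with mutations of law $\tilde\PP_a(\cdot\mid Z_0(a)=k)$. Let $D$ be its number of leaves. Then:
\begin{itemize}
\item replace the branches $i,\dots,i+D-1$ by this CPP, and put a mutation $x$ at its root;
\item extend branch $i$ to an independent length distributed as $\tilde H$ given $\tilde H>a$, with Poissonian mutations on the extension;
\item replace branch $i+D$ by an independent branch conditioned to be longer than $a$.
\end{itemize}
The family of a mutation on a branch $j>i+D$ is unaffected. So is the family of a mutation on a branch $j<i$ whose interval does not contain $i-1$. Hence $|S_n+1-S_n^*|\le U+U^*$, where $U$ and $U^*$ count, in the old and in the new tree, the $k$-mutations other than $x$ which lie on branches $i,\dots,i+D$ or whose interval contains $i-1$.

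The variable $D$ is independent of the old tree and has mean $\kappa/\tilde c_k$. So $\EE U\le\tilde c_k\,\EE[D+1]+\kappa\le3\kappa$. A mutation counted by $U^*$ is an ancestor of $x$, or a descendant of $x$, or its interval is adjacent to that of $x$, on the left or on the right. The new tree is the tree seen from a typical $k$-mutation $x$. Therefore $\tilde c_k\,\EE U^*$ is at most twice the sum of \eqref{eq:nested} and \eqref{eq:adjacent}. By \eqref{eq:stein},
\begin{equation}\label{eq:Sn}
\dtv\big(\PP(S_n\in\cdot),\Poi(n\tilde c_k)\big)\le C/k\qquad\text{for all }n\ge0 .
\end{equation}

{\bf Step 3: Return to the CPP at time $t$.} Take $N_t$ geometric with mean $W(t)$, independent of the stationary tree. Build the CPP at time $t$ from a new branch $0$ of length $t$ and the branches $1,\dots,N_t-1$. Then $|A(k,t)-S_{N_t-1}|$ is at most the number of $k$-mutations of the CPP which are ancestral to its first or last leaf, plus the number of $k$-mutations of the stationary tree whose interval contains $N_t-1$. By Proposition \ref{prop:branch}, the first and the last subtrees at depth $a$ have law $\PP_a$. So
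\[
\EE|A(k,t)-S_{N_t-1}|\le2\int_0^t\theta\,\PP_a(Z_0(a)=k)\,da+\kappa\le C/k .
\]
In particular $|W(t)c_k(t)-(W(t)-1)\tilde c_k|\le C/k$. With Lemma \ref{lem:est}, this gives
\[
\EE\big|(N_t-1)\tilde c_k-N_tc_k\big|\le(W(t)-1)|\tilde c_k-c_k|+c_k\le C/k .
\]
The upper bound follows from these two estimates, from \eqref{eq:Sn}, and from $\dtv(\Poi(\lambda),\Poi(\lambda'))\le|\lambda-\lambda'|$.

{\bf Step 4: The lower bound.} Let $\theta<\alpha$ and $k\ge2$, and choose $t$ with $W_\theta(t)=k$. Then $W(t)\mu_k(a)\asymp1/k$ for $a\in[t,t+1]$, and $W(t)c_k\asymp1/k$ by Lemma \ref{lem:ck}. Hence
\[
\EE_t\big[1-e^{-c_kN_t}\big]-\PP_t(A(k,t)\ge1)\ge W(t)\big(c_k-c_k(t)\big)-W(t)^2c_k^2\ge\frac1{Ck}-\frac C{k^2},
\]
which ends the proof.\qed

\subsection{Proof of Theorem \ref{thm:clt}}

Fix $f$ with finite support and $|f|\le1$, and put $\sigma^2=\sum_{k,\ell}f(k)f(\ell)M_{k\ell}$. By Lemma \ref{lem:est} and \eqref{eq:M}, $\EE_aX_a(f)$ is bounded and $\EE_aX_a(f)^2/W(a)\to\sigma^2$ as $a\to\infty$. Theorem \ref{thm:exp} with $u=\pm u_0W(a)^{-1/2}$ gives
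\[
\PP_a\Big(u_0|X_a(f)|/\sqrt{W(a)}>CN_a/W(a)+x\Big)\le8e^{-x},
\]
so that $\EE_aX_a(f)^4\le CW(a)^2$.

Apply Proposition \ref{prop:branch} with $a=2t/3$. The families younger than $a$ are the non-clonal families of the subtrees, and there are at most $L_a$ others. Hence $X_t(f)$ differs by at most $L_a$ from a sum of $L_a$ independent copies of $X_a(f)$, and $N_t$ is a sum of $L_a$ independent copies of $N_a$. In probability, $L_a\to\infty$ and $L_a/W(a)\to0$. By Lyapunov's theorem, the conditional law of $X_t(f)/\sqrt{L_aW(a)}$ given $L_a$ converges in probability to $\mathcal N(0,\sigma^2)$. By Chebyshev's inequality, $N_t/(L_aW(a))\to1$ in probability.

Thus, under $\PP_t$, the pair $(N_t/W(t),X_t(f)/\sqrt{N_t})$ converges in law to a pair of independent variables, the second being $\mathcal N(0,\sigma^2)$. Since $\dtv(\PP_t,\PP_\infty)\to0$ and $N_t/W(t)\to\mathcal E$, the Cram\'er--Wold device concludes.\qed

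\section{The range of the almost sure convergence}
\label{sec:as}

This section proves Theorem \ref{thm:lln}. Theorem \ref{thm:exp} controls the spectrum on a grid of times. For $\theta\ge\alpha$ we can only afford polynomially many grid points, while the tree undergoes exponentially many births and deaths. We therefore begin with the oscillations between grid points.

\subsection{Oscillations over short intervals}

For $k\ge3$ and $s\ge0$, put $h=k^{-3}$ and let $Y(k,s)$ be the number of non-clonal families whose size enters or leaves the value $k$ during $(s,s+h]$. Then $|A(k,t)-A(k,s)|\le Y(k,s)$ for $t\in[s,s+h]$.

\begin{lem}\label{lem:osc}
There are an a.s.\ finite random variable $\Xi$ and a sequence $\delta_k\to0$ such that, for all $k\ge3$ and $s,x\ge0$,
\[
\PP\big(Y(k,s)>\Xi\,\delta_kc_ke^{\alpha s}+x\big)\le e^{-x}.
\]
\end{lem}

\begin{proof}
{\bf Step 1: One family.} Consider a family whose founder has an arbitrary given residual lifetime. Let $Z(a)$ be its size at age $a$, and $S(a)=\PP(Z(a)>0)$. The founder stays in the family for a time $\zeta$, the minimum of this lifetime and of an exponential variable of rate $\theta$. Thus $\PP(\zeta>a)\le e^{-\theta a}$ and $\EE e^{(\theta-\alpha)\zeta}\le\max(1,\theta/\alpha)$. By \eqref{eq:root}, $\PP(Z(a)>j)=S(a)q(a)^j$. Since $W_\theta$ has a unit jump at $0$ and $W_\theta'(r)\le Ce^{(\alpha-\theta)r}$, the same formula gives
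\[
S(a)-S(a+h)\le\frac{\EE[W_\theta(a+h-\zeta)-W_\theta(a-\zeta)]}{W_\theta(a)}\le\frac{e^{-\theta a}+Che^{(\alpha-\theta)a}}{W_\theta(a)} .
\]
We also have $S(a)\le\EE Z(a)\le e^{-\theta a}W(a)$.

During the age interval $(a,a+h]$, the expected number of jumps of $Z$ from $j$ to $j+1$ is
\[
B_j=bj\int_a^{a+h}\frac{S(r)q(r)^{j-1}}{W_\theta(r)}\,dr .
\]
Upward and downward crossings alternate. So the expected number of downward crossings between $j+1$ and $j$ is
\[
B_j+\PP(Z(a)>j)-\PP(Z(a+h)>j)\le B_j+\big(S(a)-S(a+h)\big)q(a)^j .
\]
Sum these bounds over $j\in\{k-1,k\}$. The function $q$ increases and $W_\theta(a+3)\le e^{3b}W_\theta(a)$. Hence the probability that $Z$ enters or leaves $k$ during $(a,a+h]$ is at most $Cg(r)$ for every $r\in[a+1,a+3]$, where
\[
g(r)=\frac{q(r)^{k-2}}{W_\theta(r)}\big(hk\,e^{(\alpha-\theta)r}+e^{-\theta r}\big).
\]
Since $\sum_{j\ge k-1}p_j(W_\theta)=q^{k-2}/W_\theta$, we have
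\[
\theta\int_0^\infty e^{-\alpha r}g(r)\,dr=hk\sum_{j\ge k-1}c_j+\int_0^\infty e^{-\alpha r}W_\theta(r)\mu_{k-1}(r)\,dr .
\]
By Lemma \ref{lem:ck}, the first term is $\mathcal O(c_k/k)$. In the second, each bounded interval contributes $o(c_k)$ by the same lemma, and $e^{-\alpha r}W_\theta(r)\to0$ as $r\to\infty$. Therefore
\begin{equation}\label{eq:small}
\int_0^\infty e^{-\alpha r}g(r)\,dr=o(c_k)\qquad\text{as }k\to\infty .
\end{equation}

{\bf Step 2: All families.} Let $T_1<T_2<\cdots$ be the mutation times in the splitting tree. Number the families accordingly, the clonal one being family $0$. The process counting mutations is a unit Poisson process evaluated at $\theta\int_0^tN_r\,dr$. By Lemma \ref{lem:known}, $\Xi=\sup_te^{-\alpha t}\#\{j:T_j\le t\}$ is a.s.\ finite.

Let $\mathcal H_j$ be generated by the complete histories of the families $0,\dots,j$. The history of a family records the birth and death times of its members, and the mutations by which they leave it. The $j$th mutation hits a member of an earlier family, so $T_j$ and the residual lifetime of the $j$th founder are $\mathcal H_{j-1}$-measurable. The births and mutations of this founder after $T_j$, and the lives of the resulting descendants, are not recorded in $\mathcal H_{j-1}$. Hence Step 1 applies to family $j$ conditionally on $\mathcal H_{j-1}$.

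Let $\pi_j$ be the conditional probability, given $\mathcal H_{j-1}$, that family $j$ is counted in $Y(k,s)$. It vanishes if $T_j>s+h$. Otherwise we use Step 1 with $a=(s-T_j)_+$. For each integer $i\ge0$, at most $\Xi e^{\alpha(s-i+1)}$ of these families have $a\in[i,i+1)$, and for each of them $\pi_j\le C\int_{i+2}^{i+3}g$. By \eqref{eq:small},
\[
(e-1)\sum_{j\ge1}\pi_j\le\Xi\,\delta_kc_ke^{\alpha s}
\]
for a deterministic sequence $\delta_k\to0$. An indicator $I$ of conditional mean $\pi$ has conditional exponential moment $1+(e-1)\pi\le e^{(e-1)\pi}$. Successive conditioning and Fatou's lemma give $\EE\exp\big(Y(k,s)-(e-1)\sum_j\pi_j\big)\le1$, and Markov's inequality concludes.
\end{proof}

\subsection{Sufficiency of the condition}

Assume \eqref{eq:cond}. We first note that
\begin{equation}\label{eq:cond2}
e^{\alpha t}c_{K(t)}\big/\log\big(K(t)(t+2)\big)\to\infty .
\end{equation}
This follows from \eqref{eq:cond} at the times when $K(t)\ge\sqrt t$, and from $c_k\ge e^{-Ck}$ at the other times.

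Fix $u\in(0,u_0]$. For $k\ge3$ and $s\in k^{-3}\mathbb Z_+$, put $x_{k,s}=5\log(k(s+2))$, so that $\sum_{k,s}e^{-x_{k,s}}<\infty$. Apply Theorem \ref{thm:exp} to $f=\ind_{\{k\}}$, together with Lemma \ref{lem:osc} and the Borel--Cantelli lemma. Almost surely, for all but finitely many pairs $(k,s)$,
\[
\sup_{t\in[s,s+k^{-3}]}|A(k,t)-c_kN_s|\le Cu\,c_kN_s+\Xi\,\delta_kc_ke^{\alpha s}+(1+1/u)\,x_{k,s}.
\]
On non-extinction, $e^{-\alpha s}N_s\to\mathcal E/\psi'(\alpha)>0$. We divide by $c_kN_t$ and use \eqref{eq:cond2} and $c_k\ge c_{K(t)}$. For every $k_0\ge3$ we obtain
\[
\limsup_{t\to\infty}\ \max_{k_0\le k\le K(t)}\left|\frac{A(k,t)}{c_kN_t}-1\right|\le C\Big(u+k_0^{-3}+\frac\Xi{\mathcal E}\sup_{k\ge k_0}\delta_k\Big).
\]
The sizes $k<k_0$ are covered by Lemma \ref{lem:known}. Letting $u\to0$ along a sequence and $k_0\to\infty$ proves the first assertion of Theorem \ref{thm:lln}.\qed

\subsection{Necessity of the condition}

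The size of a large family changes quickly, so that $A(k,\cdot)$ takes many nearly independent values in one unit of time. We will show that one of them is atypical. We need the following elementary bound.

\begin{lem}\label{lem:anti}
Let $P$ be any Poisson law, $x>0$ and $0<\epsilon\le1/2$. Then $P$ gives mass at least $36^{-\epsilon x}/12$ to the complement of $[(1-\epsilon)x,(1+\epsilon)x]$.
\end{lem}

\begin{proof}
Let $J$ be the set of integers in this interval. They are positive, and their number is $d\le2\epsilon x+1$. We may assume that $d\ge1$ and that $P$ has mean $\lambda>0$. If $\lambda\ge x$, then $P(j+1)\ge P(j)/3$ for all $j\in J$. If $\lambda<x$, then $P(j-1)\ge P(j)/2$ for all $j\in J$. So one of the two integers adjacent to $J$ has mass at least $3^{-d}P(J)/d\ge6^{-d}P(J)$. Hence $P(J^c)\ge6^{-d}/2$.
\end{proof}

We also use the following case of \cite[Theorem 2]{AGG}. Let $(I_{ji})$ be a finite array of indicators whose rows $(I_{ji})_i$ are independent. Its total variation distance from an array of independent Poisson variables with the same means is at most
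\begin{equation}\label{eq:agg}
4\sum_j\Big\{\Big(\sum_i\EE I_{ji}\Big)^2+\sum_{i\ne i'}\EE[I_{ji}I_{ji'}]\Big\}.
\end{equation}

Assume that \eqref{eq:cond} fails. Then $K(t)\to\infty$, and there are $B<\infty$ and a sequence of times $\tau\to\infty$ along which $k=K(\tau)$ satisfies $e^{\alpha\tau}c_k\le B\log k$. All limits below are taken along this sequence, and constants may depend on $B$. Put
\[
m=\lfloor k^{1/6}\rfloor,\qquad s_i=\tau+i/m,\qquad k_i=K(s_i)\ge k\qquad(0\le i\le m).
\]
Let $\mathcal F_s$ be the history of the splitting tree up to time $s$, including the lifetimes of the individuals already born.

{\bf Step 1: New families.} By \eqref{eq:first} and the sentence following it, the expected number of families founded after $\tau$ which have size $k_i$ at time $s_i$, summed over $1\le i\le m$, is at most
\[
mW(\tau+1)q(1)^{k-1}\le Cm\log k\;\frac{q(1)^{k-1}}{c_k}.
\]
This tends to $0$ by Lemma \ref{lem:ck}.

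{\bf Step 2: Old families.} Let $I_{ji}$ indicate that the $j$th non-clonal family present at time $\tau$ has size $k_i$ at time $s_i$. Given $\mathcal F_\tau$, the rows of this array are independent. Let $0\le i'<i$. By \eqref{eq:root}, given $\mathcal F_{s_{i'}}$, the size of the family at time $s_i$ is the sum of an independent random number of i.i.d.\ geometric variables of parameter $p=1/W_\theta(s_i-s_{i'})$. Here $p\ge1/C$ and $1-p\ge1/(Cm)$. A sum of $n$ such variables equals $k_i$ with probability
\[
p\,\PP\big(\mathrm{Bin}(k_i-1,p)=n-1\big)\le C\big(k_i\,p(1-p)\big)^{-1/2}.
\]
Therefore $\PP(I_{ji}=1\mid\mathcal F_{s_{i'}})\le C\sqrt{m/k}$.

Put $\lambda_i=\sum_j\PP(I_{ji}=1\mid\mathcal F_\tau)$. Conditionally on $\mathcal F_\tau$, the quantity \eqref{eq:agg} is at most $Cm\sqrt{m/k}\sum_{i=1}^m\lambda_i$. Since $\EE\lambda_i\le W(s_i)c_{k_i}\le C\log k$, its expectation is at most
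\[
Cm^{5/2}k^{-1/2}\log k\le Ck^{-1/12}\log k .
\]
Together with Step 1, this shows that the conditional law of $(A(k_i,s_i))_{1\le i\le m}$ given $\mathcal F_\tau$ is at expected total variation distance $o(1)$ from $\bigotimes_i\Poi(\lambda_i)$.

{\bf Step 3: Conclusion.} Fix $R<\infty$. The variables $x_i=c_{k_i}N_\tau e^{\alpha(s_i-\tau)}$ are $\mathcal F_\tau$-measurable. On the event $\{0<N_\tau\le Re^{\alpha\tau}\}$ they satisfy $0<x_i\le e^\alpha RB\log k$. Choose $\epsilon\in(0,1/2]$ such that $\epsilon e^\alpha RB\log36\le1/12$, and let
\[
\Omega_\tau=\big\{0<N_\tau\le Re^{\alpha\tau},\ \ |A(k_i,s_i)-x_i|\le\epsilon x_i\text{ for }1\le i\le m\big\}.
\]
By Step 2 and Lemma \ref{lem:anti},
\[
\PP(\Omega_\tau)\le\big(1-k^{-1/12}/12\big)^m+o(1)\to0 .
\]
Now consider the event on which the population survives, $\sup_te^{-\alpha t}N_t\le R$, and $A(K(t),t)/(c_{K(t)}N_t)\to1$. By Lemma \ref{lem:known}, a.s.\ on this event, $\Omega_\tau$ occurs for all large $\tau$ in our sequence. By Fatou's lemma, the event has probability zero. Letting $R\to\infty$ completes the proof of Theorem \ref{thm:lln}.\qed

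\end{document}
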